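\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{\textbf{Snake-in-the-Box Codes for Rank Modulation by Substitution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yehezkeally and Schwartz showed that rank-modulation Gray codes can
detect a single error at a rate tending to $1$. We give a short proof of
their recursion for Kendall's $\tau$-metric. The new code is obtained by
replacing each transition of the old one with a fixed word, and its
correctness follows by watching two symbols. One hypothesis of the
original theorem is dropped, and successor and ranking functions can be
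read off the proof. For the $\ell_\infty$-metric we give a
self-contained construction of exponentially larger codes, which are
optimal at every odd length.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a flash memory it is cheap to add charge to a cell
and expensive to remove it. Rank modulation \cite{JMSB} responds by
storing only the order of the charges of $n$ cells, and by writing only
with ``push-to-the-top'' operations, which lift one cell above all the
others. A Gray code built from these operations turns the $n$ cells into
a counter. If no two codewords are at distance $1$, the counter also
detects an error, and the code is called a snake-in-the-box code, or
snake.

Yehezkeally and Schwartz \cite{YS12} introduced these snakes and
constructed families of asymptotic rate $1$ in two metrics. Their main
theorem \cite[Th.~6]{YS12} concerns Kendall's $\tau$-metric. It says
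that for odd $n$, a cyclic snake of length $n-2$ and size $M$, which
pushes only odd indices and begins by pushing the last one, gives rise
to such a snake of length $n$ and size $n(n-2)M$. Their proof builds
$n-2$ cycles from mirrored copies of the given snake and shows them to
be disjoint. It then cuts each cycle open and matches the ends by
computing the codewords there.

Larger snakes have since been found by Horovitz and Etzion \cite{HE},
Zhang and Ge \cite{ZG}, and Holroyd \cite{Hol}, who reached the optimal
size $n!/2$ for odd $n\geq7$. These proofs are more involved, since they
link cycles along trees in an auxiliary hypergraph.

Our aim is a simpler proof of the theorem of \cite{YS12}, and we do not
improve on the later sizes. We keep two ingredients of that paper: the
use of odd indices, and the mirroring of transitions, which goes back to
\cite[Th.~7]{JMSB}. The change is that the given snake is traversed once,
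as the outermost loop, instead of $n-2$ times. Everything inside this
loop is a single closed walk that does not depend on the given snake.
There are then no copies to align, no ends to match, and no condition on
the first transition. The recursion becomes a letter-by-letter
substitution, like those used for complete Gray codes in \cite{JMSB} and
for the $\ell_\infty$-metric in \cite{YS17}.

For the $\ell_\infty$-metric, the snakes of \cite[Th.~18]{YS12} and the
larger ones of \cite{WF,YS17} all have size $n!/2^n$ up to a polynomial
factor, and all use the complete codes of \cite{JMSB} as components. We
instead take an insertion step of Bereg \emph{et al.} \cite{BHMS}, read
it as a condition on cyclic order, and list the resulting code by
standard cycle joining \cite{HRW}. For odd $n$ this attains the upper
bound $n!/2^{\lfloor n/2\rfloor}$ of \cite{TS}, a possibility raised in
\cite{YS12}. To our knowledge this is new.

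Section~\ref{sec:pre} fixes notation. Section~\ref{sec:K} proves the main
theorem and derives the associated algorithms. Section~\ref{sec:inf}
treats the $\ell_\infty$-metric, and Section~\ref{sec:end} lists open
questions. No proof relies on a cited result.

\section{Preliminaries}\label{sec:pre}

We write $\sigma\in S_n$ as $[\sigma(1),\dots,\sigma(n)]$. For
$2\leq k\leq n$, the transition $t_k$ moves the $k$th entry to the front:
\[
[a_1,\dots,a_n]\,t_k=[a_k,a_1,\dots,a_{k-1},a_{k+1},\dots,a_n].
\]
Transitions act on the right, so words in them are applied from left to
right. In particular $t_n$ is a cyclic shift.

\begin{definition}
A \emph{Gray code} of length $n$ and size $M$ is a sequence of distinct
permutations $c_0,\dots,c_{M-1}\in S_n$ with $c_i=c_{i-1}t_{k_i}$ for
$1\leq i<M$. It is \emph{cyclic}, and \emph{generated} by the word
$t_{k_1}\cdots t_{k_M}$, if also $c_0=c_{M-1}t_{k_M}$. Its \emph{rate} is
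$\log M/\log n!$.
\end{definition}

\begin{definition}
Given a metric $\mathcal M$ on $S_n$, an \emph{$(n,M,\mathcal M)$-snake}
is a Gray code of length $n$ and size $M$ whose codewords are at
pairwise distance at least $2$.
\end{definition}

\section{Kendall's $\tau$-Metric and $\cK$-Snakes}\label{sec:K}

In Kendall's $\tau$-metric $\cK$, the distance between two permutations
is the least number of exchanges of adjacent entries that turn one into
the other.

\subsection{Construction}

As in \cite{YS12}, parity takes care of the distance.

\begin{lemma}\label{lem:odd}
If every transition of a Gray code has odd index, the code is a
$\cK$-snake.
\end{lemma}
\begin{IEEEproof}
Since $t_k$ amounts to $k-1$ adjacent exchanges, all codewords have the
same sign. Permutations at distance $1$ have opposite signs.
\end{IEEEproof}

Let $n\geq5$ be odd and put $m=n-2$. The substitution replaces the letter
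$t_k$ by the word
\[
B_k\triangleq t_n^{\,n-2}\,t_3\,\bigl(t_n^{\,n-1}t_3\bigr)^{m-1}\,t_{n+1-k}.
\]
The following is \cite[Th.~6]{YS12}, without the assumption that $k_1=m$.

\begin{theorem}\label{thm:main}
Let $t_{k_1}\cdots t_{k_M}$ generate a cyclic $(m,M,\cK)$-snake, with all
$k_i$ odd. Then $B_{k_1}\cdots B_{k_M}$ generates a cyclic
$(n,nmM,\cK)$-snake, which uses only odd indices and begins with $t_n$.
\end{theorem}
\begin{IEEEproof}
Put $g=t_n^{\,n-1}t_3$, and for $c\in S_m$ put
\[
\hat c=[n-1,\,n,\,c(m),\dots,c(2),c(1)].
\]
We use two identities:
\begin{align}
[a_1,\dots,a_n]\,g&=[a_4,a_2,a_3,a_5,\dots,a_n,a_1],\label{eq:g}\\
\hat c\;t_{n+1-k}&=\widehat{c\,t_k}\;t_n.\label{eq:hat}
\end{align}
In \eqref{eq:g}, $t_n^{\,n-1}$ sends $a_1$ to the end, after which $a_4$
is third. In \eqref{eq:hat}, each side is $\hat c$ with the symbol $c(k)$
moved to the front.

By \eqref{eq:g}, $g$ keeps the second and third entries in place and
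moves the other $m$ entries around one cycle. Hence the word
$(t_n^{\,n-1}t_3)^m$ leads from $\hat c$ back to $\hat c$, through the
permutations
\begin{equation}\label{eq:words}
\hat c\,g^s\,t_n^{\,u},\qquad 0\leq s<m,\quad 0\leq u<n.
\end{equation}
Such a permutation determines $u$, $s$ and $c$. Indeed, the symbol $n$ is
second in $\hat c\,g^s$, so its location gives $u$. After undoing
$t_n^{\,u}$, the location of the symbol $n-1$ gives $s$. After undoing
$g^s$, we read off $c$.

Now $B_k$ is this closed walk with its first letter removed and
$t_{n+1-k}$ appended. Let $c_0,\dots,c_{M-1}$ be the given snake, and
$c_M=c_0$. Started at $\hat c_{i-1}t_n$, the word $B_{k_i}$ runs through
the $nm$ permutations \eqref{eq:words} for $c=c_{i-1}$, reaching
$\hat c_{i-1}$ last, and then steps to $\hat c_i\,t_n$ by \eqref{eq:hat}.
So $B_{k_1}\cdots B_{k_M}$ visits $nmM$ distinct permutations and returns
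to its start. Its indices $n$, $3$ and $n+1-k_i$ are odd, and
Lemma~\ref{lem:odd} applies.
\end{IEEEproof}

Let $C_3=([1,2,3],[3,1,2],[2,3,1])$, generated by $t_3^3$. For odd
$n\geq5$, let $C_n$ be the snake obtained from $C_{n-2}$ by
Theorem~\ref{thm:main}, started at $\hat c_0t_n$. Figure~\ref{fig:five}
shows $C_5$.

\begin{figure}[t]
\[
\begin{array}{ccccc}
14532&21453&32145&53214&25314\\
42531&14253&31425&53142&15342\\
21534&42153&34215&53421&\mathbf{45321}\\ \hline
34521&13452&21345&52134&15234\\
41523&34152&23415&52341&35241\\
13524&41352&24135&52413&\mathbf{45213}\\ \hline
24513&32451&13245&51324&35124\\
43512&24351&12435&51243&25143\\
32514&43251&14325&51432&\mathbf{45132}
\end{array}
\]
\caption{The $(5,45,\cK)$-snake $C_5$, read row by row. Each block is one
copy of $B_3$. The bold codewords are $\hat c_0,\hat c_1,\hat c_2$.}
\label{fig:five}
\end{figure}

The sizes are exactly those of \cite{YS12}, and we recover
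\cite[Th.~8]{YS12}.

\begin{corollary}
The rate of $C_n$ tends to $1$.
\end{corollary}
\begin{IEEEproof}
We have $|C_3|\geq 2!$ and $n(n-2)\geq(n-1)(n-2)$. By induction
$|C_n|\geq(n-1)!$, so the rate is at least $1-\log n/\log n!$.
\end{IEEEproof}

This completes the proof of the main result. The rest of the section
shows that the new codes keep the practical features of the original
ones, starting with the balance property of \cite[Lem.~7]{YS12}.

\begin{lemma}
In $C_n$, $n\geq5$, the leading symbol of any codeword is pushed again
within $n+2$ steps.
\end{lemma}
\begin{IEEEproof}
Until the symbol is pushed, each step either increases its index by one,
which happens at most $n-1$ times, or leaves it in place. A step of the
second kind is not $t_n$, and finds the symbol at index $4$ or more.
Transitions other than $t_n$ come in runs of at most two, and each run is
followed by at least $n-2$ copies of $t_n$. These suffice to push a
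symbol of index $4$ or more. So at most two steps are of the second kind.
\end{IEEEproof}

\subsection{Successor Calculation and Ranking Algorithms}

In \eqref{eq:words}, the symbol $n$ is in front exactly when $u=n-1$, and
the pair $n-1,n$ is in front exactly when $s=u=0$. For $n\geq5$, the
transition that follows $\sigma$ in $C_n$ is therefore
\[
\begin{cases}
t_3 & \text{if }\sigma(1)=n,\\
t_{n+1-k} & \text{if }\sigma=\hat c\text{ and $t_k$ follows $c$ in }C_{n-2},\\
t_n & \text{otherwise.}
\end{cases}
\]
The case is decided by the first two entries, and $c$ is the remainder of
$\sigma$ read backwards, so nothing needs to be copied or relabeled. Only
one codeword in $nm$ causes a recursive call. The amortized time is thus
$O(1)$.

Counting ranks from $0$, the proof of Theorem~\ref{thm:main} also gives
\[
\rank\bigl(\hat c\,g^st_n^{\,u}\bigr)
=nm\cdot\rank(c)+\bigl((sn+u-1)\bmod nm\bigr).
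\]
Passing between a codeword and its triple $(c,s,u)$ takes two rotations
of entries, in time $O(n)$. Ranking and unranking therefore take $O(n^2)$
integer operations. All three running times match those of \cite{YS12}.

\section{The $\ell_\infty$-Metric and $\ell_\infty$-Snakes}\label{sec:inf}

Here the distance is
$d_\infty(\sigma,\sigma')=\max_i|\sigma(i)-\sigma'(i)|$. A permutation of
the values that moves each by at most $1$ either fixes $1$ or exchanges
$1$ and $2$, and so on upwards. Hence $d_\infty(\sigma,\sigma')\leq1$
exactly when $\sigma'$ arises from $\sigma$ by exchanging some disjoint
pairs of consecutive values.

Exchanges within the pairs $\{1,2\},\{3,4\},\dots$ split $S_n$ into
classes of size $2^{\lfloor n/2\rfloor}$, each holding at most one
codeword of a snake. This is the bound
$M\leq n!/2^{\lfloor n/2\rfloor}$ of Tamo and Schwartz \cite{TS}.

\subsection{Construction}

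We choose the set of codewords first and order it afterwards. Let $X_3$
and $X_4$ consist of the cyclic shifts of $[1,2,3]$ and $[1,2,3,4]$,
respectively. For $n\geq5$, let $X_n$ consist of those $\sigma\in S_n$
for which
\begin{enumerate}
\item[(a)] deleting the symbols $n-1$ and $n$ leaves a member of
$X_{n-2}$, and
\item[(b)] reading rightwards from $n-2$, and wrapping around at the end,
one meets $n-1$ before $n$.
\end{enumerate}
The inductive step of the next lemma is that of \cite{BHMS}, where the
bound above is attained by codes without the Gray property.

\begin{lemma}\label{lem:dist}
Distinct members of $X_n$ are at $\ell_\infty$-distance at least $2$, and
$|X_n|=\binom n2|X_{n-2}|$ for $n\geq5$.
\end{lemma}
\begin{IEEEproof}
For $n=3,4$, two distinct members differ by some $u$ in one entry and by
$n-u$ in another, and $\max(u,n-u)\geq2$.

Let $n\geq5$. Given a member of $X_{n-2}$ and two indices for the new
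symbols, exactly one of the two ways to insert them satisfies (b). This
gives the count. Suppose $\sigma,\sigma'\in X_n$ are at distance at most
$1$. If they differed by exchanges including that of $n-2$ and $n-1$,
then $n$ would stay in place, and (b) would fail for one of them. So the
symbols $n-1,n$ occupy the same two indices in both. Deleting these
leaves members of $X_{n-2}$ at distance at most $1$, which are equal by
induction. Since the insertion is unique, $\sigma=\sigma'$.
\end{IEEEproof}

A \emph{necklace} is the set of cyclic shifts of a permutation, pictured
as $n$ symbols on a circle. A \emph{swap} exchanges two neighbors on the
circle. Call a nonempty set $X\subseteq S_n$ \emph{linked} if it is a
union of necklaces, any two of which are connected by swaps without
leaving $X$. The next lemma is the usual cycle-joining argument; see
\cite{HRW}.

\begin{lemma}\label{lem:join}
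A linked set $X\subseteq S_n$, $n\geq3$, is the set of codewords of a
cyclic Gray code that uses only $t_{n-1}$ and $t_n$.
\end{lemma}
\begin{IEEEproof}
Start with one necklace, traversed by $t_n^{\,n}$. While $X$ is not
exhausted, some swap leads from a visited necklace to an unvisited one in
$X$. Rotating the swapped symbols to the end, we find a codeword
$\sigma=[\dots,a,b]$ such that $\sigma'=[\dots,b,a]\in X$ lies in an
unvisited necklace. We have
\[
\sigma t_{n-1}=\sigma't_n,\qquad \sigma't_{n-1}=\sigma t_n.
\]
By the first equation, the current transition after $\sigma$ is not
$t_{n-1}$, so it is $t_n$. Replace it by $t_{n-1}t_n^{\,n-1}t_{n-1}$. This
detour runs through the necklace of $\sigma'$, reaching $\sigma'$ last,
and rejoins the code at $\sigma t_n$.
\end{IEEEproof}

\begin{theorem}\label{thm:inf}
For every $n\geq3$ there is a cyclic $(n,M,\ell_\infty)$-snake, using only
$t_{n-1}$ and $t_n$, with
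\[
M=\begin{cases}
n!/2^{\lfloor n/2\rfloor} & n\text{ odd},\\[2pt]
\frac23\cdot n!/2^{\lfloor n/2\rfloor} & n\text{ even}.
\end{cases}
\]
For odd $n$ this size is optimal.
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:dist} gives the distance and $|X_n|=M$. By
Lemma~\ref{lem:join}, it remains to show that $X_n$ is linked. The sets
$X_3$ and $X_4$ are single necklaces. Let $n\geq5$ and assume $X_{n-2}$ is
linked. Then (a) and (b) depend only on the necklace.

In any necklace of $X_n$, swap $n-1$ leftwards until it directly follows
$n-2$, and then swap $n$ leftwards until it directly follows $n-1$. Both
conditions are preserved. We arrive at a necklace of $X_{n-2}$ in which
the symbol $n-2$ has been expanded to the block $n-2,n-1,n$.

Any two such necklaces are connected, because each swap within $X_{n-2}$
can be imitated. It takes one swap if $n-2$ is not involved, and otherwise
three swaps that carry the other symbol across the block. Throughout, (b)
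holds, and deleting $n-1$ and $n$ leaves one of the two necklaces of
$X_{n-2}$ being connected.
\end{IEEEproof}

This contains \cite[Th.~18 and~19]{YS12}.

\begin{corollary}
Let $n\geq4$, $p=\lceil n/2\rceil$, $q=\lfloor n/2\rfloor$, and
$L_n=p!\,(q+(q-1)!)$. There is an $(n,L_n,\ell_\infty)$-snake, and a
cyclic one of size at least $L_n$. The snakes of Theorem~\ref{thm:inf}
have rate tending to $1$.
\end{corollary}
\begin{IEEEproof}
The rate follows from $|X_n|\geq n!/2^n$. An initial segment of a snake is
a snake, so it suffices to find cyclic snakes of size at least $L_n$. We
have $L_5=18\leq|X_5|=30$ and $L_6=30\leq|X_6|=60$. For $n\geq7$,
\[
\frac{L_n}{L_{n-2}}=p\cdot\frac{q+(q-1)!}{q-1+(q-2)!}\leq pq\leq\binom n2,
\]
so $L_n\leq|X_n|$ for all $n\geq5$.

For $L_4=6$, apply the word $(t_3t_4t_3)^2$, listed in \cite{YS12}, to
$[1,2,3,4]$. It visits the three shifts of $[1,2,3]$ followed by $4$, and
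the three shifts of $[4,3,1]$ followed by $2$. The last entry separates
the two groups. Two codewords of one group differ by a $3$-cycle of
values, and so are also at distance at least $2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:end}

The recursion for $\cK$-snakes follows from one substitution and the two
identities \eqref{eq:g} and \eqref{eq:hat}. All that the proof needs is a
closed walk on odd indices, starting with $t_n$, along which the two
leading symbols never repeat their ordered pair of locations. The size of
the snake is multiplied by the length of this walk. Ours has length
$n(n-2)$, out of at most $n(n-1)$. It would be interesting to know whether
$n(n-1)$ is attainable for large odd $n$, as this would reduce the
inductive step of \cite{Hol} to a substitution.

In the $\ell_\infty$-metric, a factor of $2/3$ separates
Theorem~\ref{thm:inf} from the upper bound when $n$ is even. The computer
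results of \cite{YS12} for $n=4,6$ suggest that the bound is the truth. We
have also not given ranking algorithms for these larger snakes, and leave
that problem open.

\end{document}
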